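\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\A}{\mathcal A}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\cov}{Cov}

\newtheorem{theor}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\title[Hausdorff measure of Poisson-Voronoi series]{Exact Hausdorff measure of random series generated by Poisson-Voronoi tessellations}
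\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Calka and Demichel built a random Takagi-Knopp series on independent Poisson-Voronoi tessellations of $\R^D$ and proved that its graph has dimension $D+1-H$, where $H\le1$ is the Hurst exponent. We determine the Hausdorff measure of this graph. For $H<1$ the exact gauge is $r^{D+1-H}(\log\log\frac1r)^{H/D}$, and the associated measure is a deterministic multiple of the lifted Lebesgue measure. For $H=1$ we prove a zero-infinity law with a necessary and sufficient condition, which takes three different forms for $D=1$, $D=2$ and $D\ge3$. The first result rests on a local nondeterminism property obtained by moving single nuclei. The second rests on an optimal stopping problem for the random walk of the slopes.
\end{abstract}

\maketitle

\section*{Introduction}

The Weierstrass series and the Takagi-Knopp series $\sum_n2^{-nH}\dist(2^nx,\Z)$ are the standard examples of functions with a fractal graph. The Hausdorff dimension of Weierstrass graphs is now well understood: see \cite{hunt} for random phases, \cite{shen,rs} for integer bases, and \cite{liu} and its references for real bases. Less is known about Hausdorff measures. Anderson and Pitt \cite{ap} showed that the graph of the Takagi function ($H=1$) has $\sigma$-finite length. Selmi and Yu \cite{sy} recently proved that Weierstrass and Takagi graphs have positive and finite measure in their dimension for certain ranges of parameters. For fractional Brownian motion, the exact gauges of the range and of the graph were found by Talagrand \cite{tal} and Xiao \cite{xiao}.

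This paper deals with the random surfaces introduced by Calka and Demichel \cite{cd}. Let $D\ge1$, $\lambda>1$ and $\alpha,\beta>0$. Let $\X_n$, $n\ge0$, be independent homogeneous Poisson point processes in $\R^D$ with intensities $\lambda^{n\beta}$. Above each Voronoi cell of $\X_n$, erect the pyramid of height $1$ whose apex lies over the nucleus. This defines a function $\Delta_n:\R^D\to[0,1]$. We set
\[
F(x)=\sum_{n=0}^\infty\lambda^{-\frac{n\alpha}D}\Delta_n(x),\qquad \Gamma(E)=\{(x,F(x)):x\in E\},\qquad\Gamma=\Gamma([0,1]^D),\qquad H=\frac\alpha\beta .
\]
The main theorem of \cite{cd} states that, for $0<\alpha\le\beta\le1$, the box and Hausdorff dimensions of $\Gamma$ are almost surely $D+1-H$. We know of no sharper result on the size of $\Gamma$.

By a \emph{gauge} we mean a continuous nondecreasing function $\varphi$, defined for small $r\ge0$, which vanishes exactly at $0$ and satisfies $\varphi(2r)\le C\varphi(r)$. The associated Hausdorff measure is $\HH^\varphi=\lim_{r\to0}\HH^\varphi_r$. Our first result is the following.

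\begin{theor}\label{th:main}
Let $\lambda>1$, $0<\alpha<\beta$ and
\[
\varphi(r)=r^{D+1-H}\bigl(\log\log\tfrac1r\bigr)^{H/D}.
\]
There is a deterministic constant $\kappa\in(0,\infty)$ such that, almost surely,
\[
\HH^\varphi(\Gamma(E))=\kappa\vol(E)\quad\text{for every Borel set }E\subset\R^D.
\]
If instead $\alpha>\beta$, then $0<\HH^D(\Gamma)<\infty$ almost surely.
\end{theor}

In particular $\HH^{D+1-H}(\Gamma)=0$ when $H<1$. The remaining case $\alpha=\beta$ behaves differently.

\begin{theor}\label{th:crit}
Let $\lambda>1$ and $\alpha=\beta>0$.
\begin{enumerate}
\item[(i)] Let $D=1$, let $\varphi(r)=o(r)$ be a gauge, and put $\Lambda=\liminf_{r\to0}r^{-1}\varphi(r)\log\log\frac1r$. Almost surely, $\HH^\varphi(\Gamma)=0$ if $\Lambda=0$ and $\HH^\varphi(\Gamma)=\infty$ if $\Lambda>0$, and $\HH^\varphi$ is $\sigma$-finite on $\Gamma$ if and only if $\Lambda<\infty$.
\item[(ii)] Let $D\ge2$, let $h$ be a positive nondecreasing $C^1$ function with $h'=o(h)$ at infinity, and put
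\[
\varphi(r)=r^D\bigl(\log\tfrac1r\bigr)^{-1/2}\,h\bigl(\log\log\tfrac1r\bigr).
\]
Then $\HH^\varphi(\Gamma)=\infty$ almost surely if the condition below holds, and $\HH^\varphi(\Gamma)=0$ almost surely if it fails:
\begin{align}
D=2:&\quad U'e^{U/(2U')}\le h\text{ has a $C^1$ solution with $U,U'>0$ on some }[t_0,\infty);\label{test2}\\
D\ge3:&\quad\int^\infty h(t)^{2-D}\dd t<\infty.\label{test3}
\end{align}
For $h(t)=e^{a\sqrt t}$ with $a\ge0$, condition \eqref{test2} holds if and only if $a\ge2$.
\end{enumerate}
\end{theor}

Thus for $H=1$ the transition from zero to infinite measure occurs at
\[
\frac r{\log\log\frac1r}\quad(D=1),\qquad
\frac{r^2\exp\Bigl(2\sqrt{\log\log\frac1r}\Bigr)}{\sqrt{\log\frac1r}}\quad(D=2),\qquad
\frac{r^D\bigl(\log\log\frac1r\bigr)^{\frac1{D-2}}}{\sqrt{\log\frac1r}}\quad(D\ge3).
\]
It follows that $\HH^D$ is not $\sigma$-finite on $\Gamma$, in contrast with the Takagi function. We do not compute $\kappa$, and we make no claim about gauges outside the classes of Theorem \ref{th:crit} beyond what follows by comparison.

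The gauge of Theorem \ref{th:main} is that of the fractional Brownian graph, and we follow the scheme of \cite{tal,xiao}: unusually flat scales give the upper bound, and moments of sojourn times give the lower bound. The Gaussian tools of these papers are replaced by geometric arguments. For Theorem \ref{th:crit} we view the slopes of the partial sums as a martingale, as is classical for Zygmund functions \cite{ap}, and we use positive martingales in the manner of Kahane \cite{kah}. Condition \eqref{test3} is the Dvoretzky-Erd\H os test \cite{de} for the rate of escape of a random walk.

Section \ref{sec:prelim} contains the estimates on the tessellations and a covering lemma. Theorem \ref{th:main} is proved in Section \ref{sec:main} and Theorem \ref{th:crit} in Section \ref{sec:crit}.

\section{Preliminary results}\label{sec:prelim}

\subsection{Notations}

We write $|\cdot|$ for the Euclidean norm, $B_r(x)$ for closed balls, $B_r=B_r(0)$, $\osc(f,E)=\sup_Ef-\inf_Ef$, and $\|\cdot\|_p$ for the norm of $L^p(\P)$. The positive constants $c,C$ may depend on the parameters and on the gauge. Put
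\[
b=\lambda^{\beta/D},\qquad r_n=b^{-n},\qquad F_n=\sum_{j<n}r_j^H\Delta_j,\qquad\A_n=\sigma(\X_j:j<n).
\]
Then $0\le F-F_n\le Cr_n^H$, and the rescaled layers $\Delta_n(r_n\,\cdot)$ are independent copies of the stationary field $\Delta_0$. For fixed $x$, the slopes $\xi_n(x)=r_n\nabla\Delta_n(x)$ are therefore i.i.d. We omit the argument $x$ when it is $0$.

For $z\ne z'$ in $\X_n$, the \emph{piece} $P_{z,z'}$ is the convex hull of $z$ and of the hyperface shared by the cells of $z$ and $z'$, if there is one. For $y$ in the cell of $z$,
\begin{equation}\label{eq:min}
\Delta_n(y)=\min_{z'\in\X_n\setminus\{z\}}\frac{|y-z'|^2-|y-z|^2}{|z-z'|^2}.
\end{equation}
Indeed, each quotient is affine in $y$, equals $1$ at $z$, is nonnegative on the cell and vanishes on the bisector of $[z,z']$. On $P_{z,z'}$ we have $\nabla\Delta_n=2(z-z')/|z-z'|^2$.

\subsection{Slopes and oscillations of one layer}

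A locally finite set $\Y$ is \emph{$\varrho$-dense} in $E$ if $\dist(y,\Y)\le\varrho$ for all $y\in E$.

\begin{lem}\label{lem:local}
If $\Y$ is $\varrho$-dense in $B_{3\varrho}(y)$, then a cell containing $y$, with nucleus $z$, lies in $B_\varrho(z)\subset B_{2\varrho}(y)$. It is also a cell of $\Y\cap B_{4\varrho}(y)$.
\end{lem}

\begin{proof}
We have $|z-y|\le\varrho$. A point $w$ of the cell with $|w-z|\le2\varrho$ lies in $B_{3\varrho}(y)$, so $|w-z|=\dist(w,\Y)\le\varrho$. By convexity the cell lies in $B_\varrho(z)$. The same holds for $\Y\cap B_{4\varrho}(y)$, and nuclei outside $B_{2\varrho}(z)$ cannot cut such a cell.
\end{proof}

\begin{prop}\label{prop:layer}\hfill
\begin{enumerate}
\item[(i)] The law of $\xi_0$ is isotropic and has a density. For $D=1$ the density is $2|s|^{-3}e^{-2/|s|}$.
\item[(ii)] $\P(\Delta_0\text{ is not affine on }B_t)\le Ct$.
\item[(iii)] For $1\le p<D+1$, we have $\|\xi_0\|_p<\infty$ and $\|\osc(\Delta_0,B_t)\|_p\le C_p\min(t,1)$.
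\item[(iv)] If $|f|,|g|\le1$, then $|\cov(f(\xi_0(x)),g(\xi_0(y)))|\le Ce^{-c|x-y|^D}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Isotropy is clear. Almost surely no difference of two nuclei falls in a given null set, so the law has a density. For $D=1$, $2/|\xi_0|$ is the length of the gap of $\X_0$ containing $0$, which has density $ye^{-y}$.

(ii) This is essentially \cite[Proposition 1.1]{cd}. Here and in (iii) we may assume $t\le1$. Let $R$ be the largest distance from $0$ to a point of its cell in $\X_0\cup\{0\}$, and let $N$ be the number of hyperfaces of this cell. Covering $B_{3\varrho}$ by boundedly many balls of radius $\varrho/2$ gives
\begin{equation}\label{eq:dense}
\P(\X_0\text{ is not $\varrho$-dense in }B_{3\varrho})\le Ce^{-c\varrho^D}.
\end{equation}
So $R$ and $N\le\#(\X_0\cap B_{2R})$ have moments of all orders. By the Mecke formula \cite[Corollary 3.2.3]{sw}, the mean number of pieces whose boundary meets $B_t$ is at most $Ct\,\E[N(R+1)^{D-1}]$.

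(iii) In $\X_0\cup\{0,w\}$, the piece $P_{0,w}$ lies in $B_R$ and in a slab of width $|w|/2$. By the Mecke formula, the mean number of pieces $P_{z,z'}$ which meet $B_t$ and have $|z-z'|\le\eps$ is
\[
\int_{|w|\le\eps}\E\vol(P_{0,w}+B_t)\dd w\le C\eps^D(\eps+t).
\]
If $\osc(\Delta_0,B_t)>tu$, then $t<1/u$ and there is such a piece with $\eps=4/u$. This event therefore has probability at most $Cu^{-D-1}$. Taking $t=0$ in the display gives the same bound for $\P(|\xi_0|>u)$.

(iv) Let $\varrho=|x-y|/9$. Multiply $f(\xi_0(x))$ by the indicator that $\X_0$ is $\varrho$-dense in $B_{3\varrho}(x)$, and do likewise at $y$. The two products are independent by Lemma \ref{lem:local}, and we conclude by \eqref{eq:dense}.
\end{proof}

Summing (iii) over the layers gives
\begin{equation}\label{eq:osc}
\|\osc(F,B_{r_n})\|_{3/2}\le Cr_n^{\min(H,1)}\qquad(H\ne1).
\end{equation}

\subsection{Joint distribution of the increments of $F$}

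Given $M\ge1$, let $z$ be the point of $\X_0\cap B_M$ nearest to $0$, and let $\Y$ be the set of the other points of $\X_0\cap B_M$. Conditionally on $\Y$, when it is nonempty, $z$ is uniform in $B_R$ with $R=\dist(0,\Y)$.

\begin{lem}\label{lem:move}
For every $\eta>0$ there are $M,K\ge1$ and an event $G$, determined by $\Y$, such that $\P(G)\ge1-\eta$ and the following hold on $G$.
\begin{enumerate}
\item[(i)] Whatever the configuration outside $B_M$, the restriction of $\Delta_0$ to $\R^D\setminus B_M$ does not depend on $z\in B_R$.
\item[(ii)] $\Delta_0(0)$ is a function of $(z,\Y)$, and its conditional density given $\Y$ is at most $K$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M=6\varrho$, and let $G$ be the event that $\Y$ is $\varrho$-dense in $B_{5\varrho}$ and $R\ge\eps$. If $G$ fails, then $B_\eps$ contains two nuclei, or one of boundedly many balls of radius $\varrho/2$ contains at most one. So $\P(G)\ge1-\eta$ for $\varrho$ large and $\eps$ small.

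On $G$, Lemma \ref{lem:local} shows that the cell of $z$ lies in $B_{2\varrho}$. It also shows that the cells of $\X_0\setminus\{z\}$ which meet $B_{2\varrho}$ lie in $B_{4\varrho}$. The other cells are unchanged when $z$ is inserted. This proves (i).

Write $z=se$ with $|e|=1$, and condition on $e$ too. Then $s$ has density $Ds^{D-1}/R^D$ on $(0,R)$. By \eqref{eq:min} and Lemma \ref{lem:local}, $\Delta_0(0)=f(s)=\min_{z'\in\Y}f_{z'}(s)$, where $f_{z'}(s)=(|z'|^2-s^2)/|z'-se|^2$. Differentiation gives
\[
sf_{z'}'(s)=-\frac{2s^2}{|z'-se|^2}-f_{z'}(s)\bigl(1-f_{z'}(s)\bigr).
\]
Since $0\le f\le1$, we get $f'(s)\le-2s/(7\varrho)^2$ almost everywhere. For $D\ge2$ the density of $s$ is at most $Ds/\eps^2$, and (ii) follows. For $D=1$ we have $f(s)=(a-s)/(a+s)$, where $a\le M$ is the distance from $0$ to the first nucleus on the side opposite to $z$. Then $f'\le-1/(2M)$, and the density of $s$ is at most $1/\eps$.
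\end{proof}

The next estimate plays the role of strong local nondeterminism.

\begin{prop}\label{prop:lnd}
For all $k\ge1$, $\eps>0$ and distinct $x_0,\dots,x_k\in B_1$,
\[
\P\bigl(|F(x_i)-F(x_0)|\le\eps\text{ for }1\le i\le k\bigr)\le(C\eps)^k\prod_{i=1}^kd_i^{-H},\qquad d_i=\min_{j<i}|x_i-x_j|.
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:move} with $\eta=b^{-H}/2$. Let $n_i$ be the least $n$ with $2Mr_n<d_i$, so that $r_{n_i}\ge d_i/(2Mb)$. For each $n$, the balls $B_{Mr_n}(x_i)$ with $n_i\le n$ are disjoint. Hence the configurations $\X_n\cap B_{Mr_n}(x_i)$, for $1\le i\le k$ and $n\ge n_i$, are independent. Let $N_i$ be the first $n\ge n_i$ for which this configuration, translated and rescaled, satisfies $G$. The $N_i$ are independent and $\P(N_i\ge n_i+l)\le\eta^l$, so $\E r_{N_i}^{-H}\le Cd_i^{-H}$.

Let $z_i$ be the point of $\X_{N_i}$ nearest to $x_i$. Condition on the $N_i$ and on all nuclei of all layers except $z_1,\dots,z_k$. The $z_i$ are then independent and uniform in their respective balls. The ball $B_{Mr_{N_i}}(x_i)$ contains no $x_j$ with $j<i$. So, by Lemma \ref{lem:move}(i), $F(x_j)$ is a function of $z_1,\dots,z_j$ only, and $F(x_0)$ is fixed. By Lemma \ref{lem:move}(ii), the density of $F(x_i)$ given $z_1,\dots,z_{i-1}$ is at most $Kr_{N_i}^{-H}$. Integrating over $z_k,\dots,z_1$ in this order bounds the conditional probability by $\prod_i2K\eps r_{N_i}^{-H}$. It remains to take expectations.
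\end{proof}

\subsection{A covering lemma}

For a gauge $\varphi$, put $\psi_n=\varphi(r_n)/r_n^D$. Define
\[
\omega_n(x)=1+r_n^{-1}\osc(F,B_{r_n}(x))\quad(H\ne1),\qquad
\omega_n(x)=1+r_n^{-1}\osc(F_n,B_{r_n}(x))\quad(H=1).
\]
Let $\DD_n$ be the partition of $\R^D$ into half-open dyadic cubes with diameter in $(r_n/2,r_n]$, and let $Q_n(x)\in\DD_n$ contain $x$. Put $\omega_n(Q)=\inf_{x\in Q}\omega_n(x)$. For $Q\in\DD_n$, the set $\Gamma(Q)$ is covered by $C\omega_n(Q)$ boxes with base $Q$ and height $r_n$. Hence
\begin{equation}\label{eq:column}
\HH^\varphi_{2r_n}(\Gamma(Q))\le C\psi_n\omega_n(Q)\vol(Q).
\end{equation}

\begin{lem}\label{lem:cover}
Let $0<v_m\le\dots\le v_N$ and $\tau(x)=\inf\{n\in[m,N]:\psi_n\omega_n(x)\le v_n\}$, with $\inf\emptyset=\infty$. If $E$ is a finite union of cubes of $\DD_m$, then
\[
\HH^\varphi_{2r_m}(\Gamma(E))\le C\int_E\bigl(v_{\tau(x)}\ind_{\{\tau(x)\le N\}}+\psi_N\omega_N(x)\ind_{\{\tau(x)>N\}}\bigr)\dd x.
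\]
\end{lem}

\begin{proof}
Let $\nu(x)$ be the first $n\in[m,N]$ with $\psi_n\omega_n(Q_n(x))\le v_n$, or $N$ if there is none. The cubes $Q_{\nu(x)}(x)$ partition $E$. By \eqref{eq:column}, it suffices to bound $\psi_\nu\omega_\nu(Q_\nu(x))$ by the integrand. If $\tau(x)\le N$, then $\nu\le\tau$ and this quantity is at most $v_\nu\le v_\tau$. Otherwise it is at most $\max(v_N,\psi_N\omega_N(x))=\psi_N\omega_N(x)$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

If $H>1$, then \eqref{eq:osc}, \eqref{eq:column} and Fatou's lemma give $\E\HH^D(\Gamma)<\infty$, and $\HH^D(\Gamma)>0$ by projection. In the rest of this section $H<1$ and $\varphi$ is the gauge of Theorem \ref{th:main}. Thus $\psi_n\asymp r_n^{1-H}(\log n)^{H/D}$.

\subsection{An upper bound for the Hausdorff measure of $\Gamma$}

\begin{prop}\label{prop:flat}
There is a constant $v$ such that $\P(\psi_n\omega_n>v\text{ for all }n\in[m,2m])\le1/m$ for all large $m$.
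\end{prop}

\begin{proof}
We make $F$ flat on $B_{r_n}$ by opening a hole in each nearby layer. Fix $\gamma\in(H,1)$. Let $k\ge1$, $k'=\lceil kH/(1-H)\rceil$ and $n\ge k'$. For $n-k'\le j<n+k$, put $i=n+k-j$ and $R_j=r_nb^{\gamma i}$. Let $E_j$ be the event that $\X_j$ has no point in $B_{R_j}$ and has a point in each of the two open balls of radius $r_n/2$ centered at $\pm(R_j+r_n/2)e_1$.

Suppose that $E_j$ holds, and let $y\in B_{r_n}$ have nucleus $z$. One of these two points, say $z'$, satisfies $|z-z'|\ge R_j$. By \eqref{eq:min},
\[
0\le r_j^H\Delta_j(y)\le r_j^H\,\frac{(R_j+2r_n)^2-(R_j-r_n)^2}{R_j^2}\le9r_{n+k}^Hb^{-(\gamma-H)i}.
\]
So on $\bigcap_jE_j$ the layers $j\ge n-k'$, including those with $j\ge n+k$, contribute at most $Cr_{n+k}^H$ to $\osc(F,B_{r_n})$. We have $R_j/r_j=b^{k-(1-\gamma)i}$, and each small ball is occupied with probability at least $cb^{-k'D}$. Therefore
\[
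\P\Bigl(\bigcap_jE_j\Bigr)\ge\exp(-Cb^{kD}-Ck^2)\ge\exp(-C_0b^{kD}).
\]
For the coarser layers, Proposition \ref{prop:layer}(iii) gives, for $l\ge k'$,
\begin{equation}\label{eq:coarse}
\E\sum_{j<n-l}r_j^H\osc(\Delta_j,B_{r_n})\le C_1r_n^Hb^{-(1-H)l}\le C_1r_{n+k}^H.
\end{equation}

Now take the largest $k$ with $C_0b^{kD}\le\frac14\log m$, and let $l=\lfloor\sqrt m\rfloor$. For each multiple $n$ of $2l$ in $[m,2m]$, let $G_n$ be the event that all the $E_j$ hold and
\[
\sum_{n-l\le j<n-k'}r_j^H\osc(\Delta_j,B_{r_n})\le2C_1r_{n+k}^H.
\]
There are at least $c\sqrt m$ such events. They involve disjoint sets of layers, and each has probability at least $m^{-1/4}/2$. So one of them occurs, except with probability $\exp(-cm^{1/4})$. By the first inequality in \eqref{eq:coarse}, the layers $j<n-l$ contribute at most $r_{n+k}^H$ for all these $n$, except with probability $Cmb^{kH-(1-H)l}$. Outside these two events, some $n\in[m,2m]$ satisfies $\osc(F,B_{r_n})\le Cr_n^H(\log m)^{-H/D}$. Then $\psi_n\omega_n\le C$.
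\end{proof}

Apply Lemma \ref{lem:cover} with $N=2m$ and $v_n=v$. By \eqref{eq:osc} and H\"older's inequality,
\[
\E[\psi_N\omega_N;\tau>N]\le C(\log m)^{H/D}m^{-1/3}\longrightarrow0.
\]
Stationarity and Fatou's lemma show that, almost surely, $\HH^\varphi(\Gamma(Q))\le C\vol(Q)$ for every dyadic cube $Q$. By covering with dyadic cubes, almost surely
\begin{equation}\label{eq:upper}
\HH^\varphi(\Gamma(E))\le C\vol(E)\quad\text{for all Borel sets }E.
\end{equation}

\subsection{A lower bound for the Hausdorff measure of $\Gamma$}

Let $\mu$ be the image of the Lebesgue measure under $x\mapsto(x,F(x))$. Consider its upper density
\[
\Theta(x)=\lim_{r\to0}\ \sup\Bigl\{\frac{\mu(U)}{\varphi(\diam U)}:U\text{ compact},\ (x,F(x))\in U,\ 0<\diam U<r\Bigr\}.
\]
It is jointly measurable, since finite unions of open rational balls may be used in place of compact sets. We use the density theorem \cite[2.10.17 and 2.10.18]{fed} in the following form. For a Borel set $E$ and $t>0$,
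\begin{equation}\label{eq:density}
\begin{aligned}
\Theta<t\text{ on }E&\ \Longrightarrow\ \vol(E)\le t\,\HH^\varphi(\Gamma(E)),\\
\Theta>t\text{ on }E&\ \Longrightarrow\ \vol(E)\ge t\,\HH^\varphi(\Gamma(E)).
\end{aligned}
\end{equation}

\begin{prop}\label{prop:theta}
There is a constant $\theta<\infty$ such that $\Theta(0)=\theta$ almost surely.
\end{prop}

\begin{proof}
Let $T(r)=\vol\{y\in B_r:|F(y)-F(0)|\le r\}$. For any $x_0,\dots,x_{i-1}$, splitting according to whether the minimum exceeds $ri^{-1/D}$ gives
\[
\int_{B_r}\bigl(\min_{j<i}|y-x_j|\bigr)^{-H}\dd y\le Cr^{D-H}i^{H/D}.
\]
Proposition \ref{prop:lnd} then yields $\|T(r)\|_k\le Cr^{D+1-H}k^{H/D}$ for all $k\ge1$ and $r\le1$. With $k=\lceil2\log n\rceil$, Markov's inequality gives $\P(T(r_n)>C\varphi(r_n))\le n^{-2}$. Every $U$ containing $(0,F(0))$ satisfies $\mu(U)\le T(\diam U)$. So $\Theta(0)\le C$ almost surely, by the Borel-Cantelli lemma.

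Almost surely $F_n$ is affine near $0$. Hence $\Theta(0)$ is unchanged if $F$ is replaced by $\langle\nabla F_n(0),\cdot\rangle+F-F_n$, and we may write $\Theta(0)=\Psi_n(\nabla F_n(0),(\X_j)_{j\ge n})$. Fix $m$. For $n>m$, let $\pi_n$ be the law of $\Psi_n(\nabla F_n(0)-\nabla F_m(0),(\X_j)_{j\ge n})$.

The sum $\nabla F_n(0)=\sum_{j<n}r_j^{H-1}\xi_j$ has independent terms. Let $p$ be the density of $\xi_0$, and absorb the shift $\nabla F_m(0)$ in the last term. We see that the conditional law of $\Theta(0)$ given $\A_m$ is within total variation distance
\[
\int\bigl|p\bigl(s-r_{n-1}^{1-H}\nabla F_m(0)\bigr)-p(s)\bigr|\dd s
\]
of $\pi_n$. This tends to $0$ as $n\to\infty$, so the conditional law is deterministic. Thus $\Theta(0)$ is independent of every $\A_m$, and it is almost surely constant.
\end{proof}

\noindent\textbf{End of the proof of Theorem \ref{th:main}.}
By stationarity and Fubini's theorem, almost surely $\Theta=\theta$ outside a Lebesgue null set. The graph over that set is $\HH^\varphi$-null by \eqref{eq:upper}. Comparing \eqref{eq:upper} with the first line of \eqref{eq:density} shows that $\theta>0$. Letting $t\to\theta$ in both lines gives the theorem with $\kappa=1/\theta$.\hfill$\square$

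\section{The critical case}\label{sec:crit}

From now on $H=1$. Then $S_n(x)=\nabla F_n(x)=\sum_{j<n}\xi_j(x)$ is an isotropic random walk for each $x$. We have
\begin{equation}\label{eq:rest}
\omega_n\le2|S_n|+R_n,\qquad R_n=1+\sum_{j<n}r_n^{-1}\osc\bigl(r_j\Delta_j-\langle\xi_j,\cdot\rangle,B_{r_n}\bigr).
\end{equation}
By Proposition \ref{prop:layer}, the $j$-th term is bounded in $L^p$ for each $p<D+1$, and it vanishes outside an event of probability $Cr_n/r_j$. H\"older's inequality gives
\begin{equation}\label{eq:restp}
\sup_n\|R_n\|_p<\infty\qquad(1\le p<D+1).
\end{equation}
We also use Esseen's concentration inequality \cite{ess}, valid for any random walk whose steps are not supported by an affine hyperplane:
\begin{equation}\label{eq:esseen}
\P(|S_n|\le s)\le C(s/\sqrt n)^D\qquad(s\ge1).
\end{equation}

Covering the graph at scale $r_n$ costs about $\psi_n|S_n|$ per unit volume, and Lemma \ref{lem:cover} lets us choose $n$ by a stopping rule. We first prove a converse: a martingale lying below this cost bounds every covering from below.

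\subsection{A criterion for infinite measure}

Put $\ell=\ell_n=\lceil30\log_bn\rceil$. The next lemma bounds the area of the steep part of the graph inside a box.

\begin{lem}\label{lem:area}
Let $\eps>0$. There is $C$ such that, for $n$ large, each $Q\in\DD_n$ has the following property with probability at least $1-n^{-10}$: for every interval $I$ of length $r_n$,
\begin{equation}\label{eq:area}
\int_Q|S_{n+\ell}(x)|\,\ind_{\{|S_{n+\ell}(x)|>n^\eps,\ F_{n+\ell}(x)\in I\}}\dd x\le Cr_n^D.
\end{equation}
\end{lem}

\begin{proof}
Let $u=n^{\eps/2}$, and consider the layers $n-\ell\le j<n+\ell$. Call $j$ \emph{coarse} if $(r_n/r_j)^D\le u^{1/4}$, and \emph{fine} otherwise. A \emph{close pair} consists of two points of $\X_j\cap(Q+B_{2\ell^2r_j})$ at distance at most $r_j/u$. For a large constant $K$, each of the following properties fails with probability $o(n^{-10})$.
\begin{enumerate}
\item[(a)] $F_{n-\ell}$ is affine on $Q$.
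\item[(b)] Each $\X_j$ is $\ell^2r_j$-dense in $Q+B_{3\ell^2r_j}$.
\item[(c)] No point belongs to $K$ close pairs.
\item[(d)] The coarse layers together do not contain $K$ disjoint close pairs.
\item[(e)] No fine layer $j$ contains $k_j=\lceil u^{-1/8}(r_n/r_j)^D\rceil$ disjoint close pairs.
\end{enumerate}
Indeed, (a) fails with probability at most $Cb^{-\ell}$ by Proposition \ref{prop:layer}(ii). As in \eqref{eq:dense}, (b) fails with probability at most $C\ell b^{\ell D}e^{-c\ell^{2D}}$. The Mecke formula gives the bound $C\ell b^{\ell D}(C/u)^K$ for (c). It also shows that $k$ disjoint close pairs exist with probability at most $M^k/k!$, where $M$ is the mean number of close pairs. In layer $j$ this mean is at most $C(\ell^2+r_n/r_j)^D/u$. Hence (d) fails with probability at most $u^{-K/2}$, and (e) with probability at most $2\ell\,2^{-u^{1/8}}$.

Assume (a)--(e). Call a piece of layer $j$ \emph{steep} if $|\xi_j|\ge2u$ on it. By (b) and Lemma \ref{lem:local}, a steep piece $P_{z,z'}$ which meets $Q$ comes from a close pair and lies in $B_{\ell^2r_j}(z)$. It also lies in a slab of width $|z-z'|/2$, so $\int_{P_{z,z'}}|\xi_j|\le C\ell^{2D-2}r_j^D$. By considering maximal families of disjoint close pairs, we see that $Q$ meets at most $4K^2$ steep coarse pieces, and at most $4Kk_j$ steep pieces of a fine layer $j$. Therefore $Y=\sum_{j\text{ fine}}|\xi_j|\ind_{\{|\xi_j|\ge2u\}}$ satisfies
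\[
\int_QY\le C\ell^{2D}u^{-1/8}r_n^D\le r_n^D.
\]

Almost every line parallel to a coordinate axis is cut by the steep coarse pieces into at most $8K^2+1$ segments within $Q$. On such a segment $J$, the restriction $q$ of $F_{n+\ell}$ satisfies $|q'-s|\le4\ell u+Y$ for some constant $s$. If $s\ge4\ell u$, then $|q'|\le q'+2Y$, while $\int_Jq'\ind_I(q)\le r_n$ by the chain rule. The case $s\le-4\ell u$ is symmetric. If $|s|<4\ell u$, then $|q'|>16\ell u$ implies $|q'|\le2Y$. In all cases,
\[
\int_J|q'|\ind_{\{|q'|>16\ell u,\ q\in I\}}\le r_n+2\int_JY.
\]
If $|S_{n+\ell}|>n^\eps$, some coordinate of $S_{n+\ell}$ has modulus at least $|S_{n+\ell}|/\sqrt D>16\ell u$. So integrating over the lines and summing over the $D$ directions gives \eqref{eq:area}.
\end{proof}

\begin{prop}\label{prop:infinite}
Let $\psi_n$ be eventually nonincreasing, and let $\eps,C>0$. Suppose that for every large $m$ there is a sequence $(V_n)_{n\ge m}$, which may depend on $m$, such that $V_n$ is a Borel function of $(\xi_0,\dots,\xi_{n-1})$ and
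\begin{equation}\label{eq:below}
0\le V_n\le C\psi_n|S_n|\ind_{\{|S_n|>n^\eps\}}.
\end{equation}
Put $d_m=\sum_{n\ge m}\E\bigl(V_n-\E[V_{n+1}|\A_n]\bigr)^+$. If $V_m/(1+d_m)\to\infty$ in probability, then $\HH^\varphi(\Gamma)=\infty$ almost surely.
\end{prop}

\begin{proof}
\emph{Step 1: a martingale.} Let $Z_m=V_m$ and $Z_{n+1}=Z_nV_{n+1}/\max(V_n,\E[V_{n+1}|\A_n])$, with $0/0=0$. Then $Z$ is a supermartingale, $0\le Z_n\le V_n$, and $\E Z_m-\E Z_N\le d_m$. So $W_n=\lim_N\E[Z_N|\A_n]$ is a martingale with $0\le W_n\le V_n$ and $\E(V_m-W_m)\le d_m$. In particular $W_m\to\infty$ in probability, and $\|W_n\|_{3/2}\le Cn$.

Define $W_n(x)$ by substituting $\xi_j(x)$ for $\xi_j$, and let $\Omega=[0,1)^D$. For each $L$, the mean volume of $\{x\in\Omega:W_m(x)\le L\}$ tends to $0$. Hence $\int_\Omega W_m\to\infty$ in probability.

\emph{Step 2: fine layers average out.} For $n\ge m$, let $\PP_n$ be the partition of $\Omega$ into the nonempty sets $\{x\in Q:ir_n\le F_n(x)<(i+1)r_n\}$, where $Q\in\DD_n$, $Q\subset\Omega$ and $i\in\Z$. It is $\A_n$-measurable, and $\E\#\PP_n\le Cnr_n^{-D}$ by \eqref{eq:rest}. Put also $\PP_0=\{\Omega\}$. We claim that, for $j\ge\max(n,m)$,
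\begin{equation}\label{eq:lln}
\E\,e_{n,j}\le Cj^{3/2}(r_j/r_n)^{1/6},\qquad\text{where }e_{n,j}=\sum_{A\in\PP_n}\Bigl|\int_A(W_{j+1}-W_j)\Bigr|.
\end{equation}
Write $W_{j+1}-W_j=G+G'$ with $G=W_{j+1}\wedge T-\E[W_{j+1}\wedge T|\A_j]$. Then $\E|G'(x)|\le Cj^{3/2}T^{-1/2}$. Given $\A_j$, the variable $G(x)$ is a centered function of $\xi_j(x)$ bounded by $T$. Proposition \ref{prop:layer}(iv) thus gives $\E[(\int_AG)^2|\A_j]\le CT^2r_j^D\vol(A)$. By the Cauchy-Schwarz inequality, $\E\sum_A|\int_AG|\le C\sqrt j\,T(r_j/r_n)^{1/2}$. Taking $T=(r_n/r_j)^{1/3}$ proves \eqref{eq:lln}.

Call a cube $Q\subset\Omega$ of $\DD_n$ \emph{bad} if it fails the property of Lemma \ref{lem:area}. Set
\[
\mathcal E_m=\sum_{j\ge m}e_{0,j}+\sum_{n\ge m}\ \sum_{j\ge n+\ell_n}e_{n,j}+\sum_{n\ge m}\ \sum_{Q\in\DD_n\text{ bad}}\int_QW_{n+\ell_n}.
\]
By \eqref{eq:lln} and H\"older's inequality, the $n$-th terms of the last two sums have means $O(n^{-7/2})$ and $O(n^{-7/3})$. Hence $\E\mathcal E_m\to0$.

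\emph{Step 3: arbitrary coverings.} Take a finite covering of $\Gamma$ by nonempty open sets $U$ of diameter at most $r_m$. If $r_{n+1}<\diam U\le r_n$, then $\{x\in\Omega:(x,F(x))\in U\}$ meets at most $C$ sets $A\in\PP_n$. List each resulting pair $(n,A)$ once. On $A$, the values of $F_{n+\ell_n}$ lie in an interval of length $Cr_n$. So \eqref{eq:below} and \eqref{eq:area} give $\int_AW_{n+\ell_n}\le C\varphi(r_n)$, unless $A$ lies in a bad cube.

For $N$ large, $\int_\Omega W_N\le\sum_{(n,A)}\int_AW_N$. Replace $W_N$ by $W_m$ on the left and by $W_{n+\ell_n}$ on the right. This gives
\[
\int_\Omega W_m\le C\sum_U\varphi(\diam U)+\mathcal E_m.
\]
As $\Gamma$ is compact, $C\HH^\varphi(\Gamma)\ge\int_\Omega W_m-\mathcal E_m$. The right side tends to infinity in probability.
\end{proof}

\subsection{The case $D=1$}

The steps have infinite variance. By Proposition \ref{prop:layer}(i), their characteristic function $\phi$ is real, $1-\phi(y)\asymp y^2\log(1/|y|)$ for $|y|\le\frac12$, and $1-\phi\ge c$ elsewhere. We use the following smoothed version of the classical potential kernel:
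\[
a(s)=\int_\R\frac{1-\cos sy}{1-\phi(y)}\,\frac{1-\cos y}{\pi y^2}\dd y.
\]
It is nonnegative and locally bounded, and
\begin{equation}\label{eq:kernel}
\E a(s+\xi_0)=a(s)+(1-|s|)^+,\qquad a(s)\asymp\frac{|s|}{\log|s|}\quad(|s|\ge2).
\end{equation}
The identity is Fourier inversion. For the upper estimate, split the integral at $|y|=|s|^{-1/2}$. For the lower one, keep only $\frac12\le|sy|\le1$. Distinguishing whether $|S_n|\le n^{1/4}$ and using \eqref{eq:esseen}, we obtain for every event $A$
\begin{equation}\label{eq:survive}
\P(A)\le Cn^{-1/5}\bigl(1+\E[a(S_n);A]\bigr).
\end{equation}

\noindent\textbf{Proof of the lower bounds in Theorem \ref{th:crit}(i).}
Consider the gauge $\varphi_0(r)=r/\log\log\frac1r$. Let $\vartheta=\inf\{n\ge m:|S_n|\le n^{1/20}\}$ and $V_n=a(S_n)\ind_{\{\vartheta>n\}}$. Then \eqref{eq:below} holds, and $a(S_{n\wedge\vartheta})$ is a martingale of mean at most $Cm$. So \eqref{eq:survive} gives $\P(\vartheta>n)\le Cmn^{-1/5}$, and
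\[
d_m\le\E a(S_\vartheta)\le C\,\E\vartheta^{1/20}\le Cm^{1/4}.
\]
By \eqref{eq:esseen}, $\P(V_m\ge m^{1/3})\to1$. Proposition \ref{prop:infinite} gives $\HH^{\varphi_0}(\Gamma)=\infty$. Hence $\HH^\varphi(\Gamma)=\infty$ if $\Lambda>0$. If $\Lambda=\infty$, every set of $\sigma$-finite $\HH^\varphi$-measure is $\HH^{\varphi_0}$-null, so $\Gamma$ is not such a set.\hfill$\square$

\begin{lem}\label{lem:return}
There is $K$ such that $\P(\omega_J\le K)\ge b^{-J/30}/(2J+2)$ for all $J\ge1$.
\end{lem}

\begin{proof}
Choose $K'\ge4\sup_n\E R_n$ with $\P(|\xi_0|\le K')\ge\max(b^{-1/30},\frac12)$. Conditioning on $\max_{j<J}|\xi_j|\le K'$ at most doubles the mean of each term of $R_J$. So the event $G=\{\max_{j<J}|\xi_j|\le K',\ R_J\le K'\}$ has probability at least $b^{-J/30}/2$. Reflecting the first $i$ layers about $0$ preserves $\P$ and $G$. On $G$, as $i$ runs from $0$ to $J$, the sum of the slopes moves from $S_J$ to $-S_J$ by steps of size at most $2K'$, so it visits $[-K',K']$. Hence $\P(G,|S_J|\le K')\ge\P(G)/(J+1)$. By \eqref{eq:rest} we may take $K=3K'$.
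\end{proof}

\noindent\textbf{Proof of the upper bounds in Theorem \ref{th:crit}(i).}
Fix $m$. Put $A_n=\{\omega_j>K+2\text{ for }m\le j\le n\}\in\A_n$ and $u_n=1+\E[a(S_n);A_n]$. We first show that $u_n$ is bounded. By \eqref{eq:kernel}, $u_{j+1}\le u_j+\P(A_j,|S_j|\le1)$.

Let $n$ be large, $n\le j<2n$ and $J=\lceil2\log_bn\rceil$. Let $G_j\in\A_j$ be the event that $A_j$ holds, $|S_j|\le1$ and $F_j$ is affine on $B_{r_{j+J}}$. Proposition \ref{prop:layer}(ii) gives $\P(A_j,|S_j|\le1)\le\P(G_j)+Cn^{-2}$. On $G_j$ we have $\omega_{j+J}\le2+\omega'$, where $\omega'$ is the copy of $\omega_J$ built from the layers $j,\dots,j+J-1$. Lemma \ref{lem:return} then gives $\P(G_j)\le n^{1/10}(\P(A_j)-\P(A_{j+J}))$. Summing over $j$ and using \eqref{eq:survive}, we get
\[
\max_{n\le j\le2n}u_j\le u_n+n^{1/10}J\,\P(A_n)+C/n\le u_n\bigl(1+Cn^{-1/10}\log n\bigr).
\]
Iterating along powers of $2$ shows that $u_n$ is bounded.

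Now $|S_N|\le2+Ca(S_N)\log N+N^{-3/2}|S_N|^{3/2}$, the last term accounting for $|S_N|>N^3$. With \eqref{eq:rest} and \eqref{eq:restp} this gives $\E[\omega_N;A_N]\le C_m\log N$.

Let $E_m=\{x\in[0,2):\omega_n(Q_n(x))>K+2\text{ for all }n\ge m\}$. If $Q\in\DD_N$ meets $E_m$, then every $x\in Q$ satisfies $\omega_n(x)>K+2$ for $m\le n\le N$. By \eqref{eq:column}, $\HH^\varphi_{2r_N}(\Gamma(E_m))$ is therefore bounded by a random variable of mean at most $C_m\psi_N\log N$. Since $\liminf_N\psi_N\log N\le C\Lambda$, Fatou's lemma shows that $\HH^\varphi(\Gamma(E_m))$ is almost surely finite if $\Lambda<\infty$, and zero if $\Lambda=0$.

Finally, for each $m$, the set $[0,2)\setminus\bigcup_kE_k$ is covered by the maximal cubes $Q\in\DD_n$, $n\ge m$, with $\omega_n(Q)\le K+2$. By \eqref{eq:column}, the graph over them costs at most $C\sup_{n\ge m}\psi_n$. This tends to $0$, so the graph over this set is $\HH^\varphi$-null.\hfill$\square$

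\subsection{Test functions for $D\ge2$}

Let $\varphi$ be as in Theorem \ref{th:crit}(ii). The steps now have a moment of order $5/2$ and a covariance matrix $\sigma^2\mathrm{Id}$. Put
\[
t_n=\log n,\qquad X_n=\frac{S_n}{\sigma\sqrt n},\qquad\delta=\frac1{20D},\qquad\LL=\frac12\partial_r^2+\frac12\Bigl(\frac{D-1}r-r\Bigr)\partial_r.
\]
Here $\LL$ is the radial Ornstein-Uhlenbeck generator. We have $h(t)=e^{o(t)}$, the sequence $\psi_n\asymp h(t_n)/\sqrt n$ is eventually decreasing, and
\begin{equation}\label{eq:cost}
\psi_n\omega_n\le C_1h(t_n)\bigl(|X_n|+R_n/\sqrt n\bigr).
\end{equation}
A \emph{test function} $f(t,r)$ is a linear combination of $1$, $r^2$, $r^{2-D}$, $\log r$ and $\log(1+r)$ with $C^1$ coefficients $a(t)$ satisfying $|a|+|a'|\le Ch$. The constants attached to the test functions below will not depend on $m$ or $\eta$.

\begin{lem}\label{lem:taylor}
Let $f$ be a test function, let $n$ be large and let $(n+1)^{-\delta}\le\rho\le1$. On $\{|X_n|\ge2\rho\}$,
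\[
\E[f(t_{n+1},|X_{n+1}|\vee\rho)|\A_n]=f(t_n,|X_n|)+\int_{t_n}^{t_{n+1}}(\partial_t+\LL)f(t,|X_n|)\dd t+O\Bigl(\frac{1+|X_n|^2}{n^{9/8}}\Bigr).
\]
\end{lem}

\begin{proof}
Write $X_{n+1}=x'+\zeta$, where $x=X_n$, $x'=x\sqrt{n/(n+1)}$ and $\zeta=\xi_n/(\sigma\sqrt{n+1})$. Then $|x'|\ge3\rho/2$. Let $u$ be one of the five functions other than $r^2$. The map $y\mapsto u(|y|\vee\rho)$ is $C\rho^{1-D}$-Lipschitz, and on $\{|y|>\rho\}$ its derivatives of order $k\le3$ are at most $C\rho^{2-D}|y|^{-k}$ for $k\ge1$. Distinguishing whether $|\zeta|\le\rho/2$, we see that its value at $x'+\zeta$ differs from its second order Taylor polynomial at $x'$ by at most $C\rho^{-D-1}|\zeta|^{5/2}$. Taking expectations and expanding in $x'-x$ gives
\[
\E[u(|X_{n+1}|\vee\rho)|\A_n]=u(|x|)+\tfrac1n\LL u(|x|)+O\bigl(\rho^{-D-1}n^{-5/4}(1+|x|^2)\bigr).
\]
For $u=r^2$ the same estimate follows from $\E[|X_{n+1}|^2|\A_n]=|x|^2+(D-|x|^2)/(n+1)$ and $\P(|\zeta|>\rho/2)\le C\rho^{-5/2}n^{-5/4}$. Multiply by $a(t_{n+1})$ and use $t_{n+1}-t_n=n^{-1}+O(n^{-2})$. The lemma follows, since $\rho^{-D-1}\le Cn^{3/40}$ and $h(t_n)=n^{o(1)}$.
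\end{proof}

\begin{lem}\label{lem:sub}
Suppose that for every large $m$ there is a test function $f$ on $[t_m,\infty)$ such that:
\begin{enumerate}
\item[(a)] $f(t,r)\le Ch(t)r$, and $f(t,r)\le0$ for $r\le2e^{-\delta t}$;
\item[(b)] $(\partial_t+\LL)f\ge-g(t)r^{2-D}$ for some $g\ge0$ with $\int_{t_m}^\infty g\le1$.
\end{enumerate}
If $f(t_m,|X_m|)\to\infty$ in probability, then $\HH^\varphi(\Gamma)=\infty$ almost surely.
\end{lem}

\begin{proof}
By (a), $V_n=f(t_n,|X_n|)^+$ satisfies \eqref{eq:below} with $\eps=1/4$. Let $\rho=n^{-\delta}$. Then $V_{n+1}\ge f(t_{n+1},|X_{n+1}|\vee\rho)$, and $|X_n|>2\rho$ whenever $V_n>0$. Moreover $\E[|X_n|^{2-D};|X_n|\ge\rho]\le C$ by \eqref{eq:esseen}. So Lemma \ref{lem:taylor} and (b) give $d_m\le C$, and Proposition \ref{prop:infinite} applies.
\end{proof}

\begin{lem}\label{lem:super}
Suppose that, for every small $\eta>0$ and all large $m$, there are $N\ge m$, a test function $f$ on $[t_m,t_N]$ and a function $v$ with $0\le v'\le v$, such that $\rho=v/h$ lies in $[e^{-\delta t},1]$ and:
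\begin{enumerate}
\item[(a)] $f$ is increasing in $r$, and $(\partial_t+\LL)f\le0$;
\item[(b)] $f(t,\rho(t))\ge cv(t)$, and $f(t_N,r)\ge ch(t_N)r$ for $r\ge\rho(t_N)$;
\item[(c)] $f(t_m,r)\le C\eta(1+r^2)$.
\end{enumerate}
Then $\HH^\varphi(\Gamma)=0$ almost surely.
\end{lem}

\begin{proof}
Use Lemma \ref{lem:cover} with $v_n=5C_1v(t_n)$. Then $\tau=\tau(0)$ is a stopping time. Put $Y_n=f(t_n,|X_n|\vee\rho(t_n))>0$. On $\{\tau>n\}$, with $n<N$, \eqref{eq:cost} leaves two possibilities.

The first is $|X_n|\ge4\rho(t_n)\ge2\rho(t_{n+1})$. Then $\E[Y_{n+1}|\A_n]\le Y_n+Cn^{-9/8}(1+|X_n|^2)$ by Lemma \ref{lem:taylor}. The second is that $|X_n|<4$ and $R_n>n^{1/2-\delta}$. This event has probability at most $Cn^{-19/16}$ by \eqref{eq:restp} with $p=5/2$, and on it $\E[Y_{n+1}|\A_n]\le Ch(t_n)$.

Summing over $n$ gives $\E Y_{\tau\wedge N}\le C\eta+Cm^{-1/8}$. By (b) and \eqref{eq:cost}, the integrand of Lemma \ref{lem:cover} at $x=0$ is at most $CY_{\tau\wedge N}+C_1h(t_N)R_N/\sqrt N$. By stationarity, $\E\HH^\varphi_{2r_m}(\Gamma)\le C\eta+Cm^{-1/8}$. Let $m\to\infty$ and then $\eta\to0$.
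\end{proof}

\subsection{The case $D\ge3$}

We have $\LL r^{2-D}=\frac{D-2}2r^{2-D}$ and $\LL r^2=D-r^2$.

Suppose that \eqref{test3} holds, so that $h\to\infty$. Choose constants $v=v(m)\to\infty$ so slowly that $v/h(t_m)\to0$ and $v^{D-1}\int_{t_m}^\infty h^{2-D}\to0$. Put
\[
f(t,r)=v-v^{D-1}h(t)^{2-D}r^{2-D}.
\]
Then $f\le v\ind_{\{r>v/h\}}\le hr$ and $(\partial_t+\LL)f\ge-\frac{D-2}2v^{D-1}h^{2-D}r^{2-D}$. Also $f\ge v/2$ for $r\ge2v/h$. By \eqref{eq:esseen}, Lemma \ref{lem:sub} applies and $\HH^\varphi(\Gamma)=\infty$.

Suppose that \eqref{test3} fails. For a small constant $\eps>0$, the increasing function $G(r)=\eps r^2-r^{2-D}$ satisfies
\[
\LL G=\eps(D-r^2)-\tfrac{D-2}2r^{2-D}\le-\eps(1+|G|).
\]
Solve $v'=\frac\eps2A$ with $v(t_m)=\eta$, where $A=v^{D-1}h^{2-D}$. Since $(v^{2-D})'=-\frac\eps2(D-2)h^{2-D}$, the solution blows up in finite time. Let $T$ be the first time at which $\rho=v/h$ equals $1/D$, and let $N=\lfloor e^T\rfloor$. For $m$ large, on $[t_m,T]$ we have $\rho\ge\eta/h\ge e^{-\delta t}$ and
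\[
|A'/A|=\bigl|\tfrac\eps2(D-1)\rho^{D-2}-(D-2)h'/h\bigr|\le\eps.
\]
So $f=2v+AG$ satisfies $(\partial_t+\LL)f\le\eps A+\eps A|G|-\eps A(1+|G|)=0$. For $r\ge\rho$ we have $f\ge v+\eps Ar^2$. As $\rho'\le\rho$, we have $\rho(t_N)\ge1/(eD)$, so $v$ and $A$ are comparable to $h$ at time $t_N$. Finally $f(t_m,r)\le2\eta(1+r^2)$. Lemma \ref{lem:super} gives $\HH^\varphi(\Gamma)=0$.\hfill$\square$

\subsection{The case $D=2$}

Let $\Phi(z)=e^{z/2}/z$. This function exceeds $1$ on $(0,\infty)$ and increases on $[2,\infty)$. For large $t$, consider the differential equation
\begin{equation}\label{eq:ode}
U'=U/z,\qquad\text{where $z\ge100$ is defined by }\Phi(z)=h/U.
\end{equation}
A positive solution can be continued until $z$ reaches $100$. We call it \emph{global} if this never happens.

\begin{lem}\label{lem:ode}
Condition \eqref{test2} holds if and only if \eqref{eq:ode} has a global solution. Such a solution satisfies $z\to\infty$, $z=o(t)$ and $U\to\infty$.
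\end{lem}

\begin{proof}
The inequality in \eqref{test2} reads $\Phi(U/U')\le h/U$, so a global solution satisfies it. Conversely, let $U_0$ satisfy it, and start \eqref{eq:ode} below $U_0/\Phi(100)$. As long as $U\le U_0/\Phi(100)$, we have $\Phi(z)\ge\Phi(100)\Phi(U_0/U_0')$. Hence $z>\max(100,U_0/U_0')$ and $U/U_0$ decreases. So this situation persists, and $U$ is global.

For any solution,
\begin{equation}\label{eq:z}
\Bigl(\frac12-\frac1z\Bigr)z'=\frac{h'}h-\frac1z,\qquad e^{z/4}\le\frac hU.
\end{equation}
For a global solution, the inequality gives $z=o(t)$, and then $U\to\infty$. Suppose that $z\le L$ at a time after which $h'/h\le1/(2L)$. Then $z'\le-1/L$ from that time on, which is impossible. Hence $z\to\infty$.
\end{proof}

Given a solution of \eqref{eq:ode}, put $A=U'=he^{-z/2}$ and $B=A/z$. Then $A'=B(1-z')$ and $B'=(B/z)(1-2z')$. By \eqref{eq:z}, $|z'|\le\frac14$ as soon as $h'/h\le\frac1{100}$. So for large $t$,
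\begin{equation}\label{eq:AB}
B/2\le A'\le2B,\qquad0\le B'\le B/2.
\end{equation}
We also note that $\LL\log r=-\frac12$, $\LL r^2=2-r^2$ and $\LL\log(1+r)\ge\frac1{2r(1+r)^2}-\frac12$.

Suppose that \eqref{test2} holds. Take a global solution and put
\[
f=U+A(2\log r+K)+B\log(1+r).
\]
If the constant $K$ is large enough, \eqref{eq:AB} gives
\[
(\partial_t+\LL)f\ge B\Bigl(\frac K2-4\log^+\frac1r+\frac1{2r(1+r)^2}-\frac12\Bigr)\ge0.
\]
As $U=Az$, we have $f=2A\log(re^{(z+K)/2})+B\log(1+r)\le Chr$. Since $z=o(t)$, we also have $f\le0$ for $r\le2e^{-\delta t}$ and $t$ large. Finally $f\ge U/2$ for $r\ge e^{-z/4}$. So $f(t_m,|X_m|)\to\infty$ in probability, by Lemma \ref{lem:ode} and \eqref{eq:esseen}. Lemma \ref{lem:sub} gives $\HH^\varphi(\Gamma)=\infty$.

Suppose that \eqref{test2} fails. The solution with $U(t_m)=\eta$ reaches $z=100$ at a finite time $T$. Put $N=\lfloor e^T\rfloor$ and
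\[
f=U+A(2\log r-16)+4Br^2,\qquad v=e^9A,\qquad\rho=e^{9-z/2}.
\]
By \eqref{eq:z} and \eqref{eq:AB}, we have $1\ge\rho\ge(\eta/h)^2\ge e^{-\delta t}$ and $0\le v'\le v$ for $m$ large. Using $2\log r\le r^2$, we get
\[
(\partial_t+\LL)f\le2Br^2-8B+4B(2-r^2)+2Br^2=0.
\]
For $r\ge\rho$ we have $f\ge2A+4Br^2$. At time $t_N$ we have $z\le101$, so $A$ and $B$ are comparable to $h$ there. Finally $f(t_m,r)\le\eta(1+r^2)$. Lemma \ref{lem:super} gives $\HH^\varphi(\Gamma)=0$.

It remains to treat $h=e^{a\sqrt t}$. If $a\ge2$, then $U=e^{\sqrt t}$ satisfies \eqref{test2}. Let $a<2$, choose $q\in(a/2,1)$, and suppose that a global solution exists. Then $y=\log(h/U)=z/2-\log z$ is positive and $y\sim z/2$. So $y'\le a/(2\sqrt t)-q^2/(2y)$ for large $t$. The positive function $\zeta=y/\sqrt t$ then satisfies
\[
2t\zeta'\le a-\zeta-q^2/\zeta\le a-2q<0,
\]
which is impossible on a half-line. This completes the proof of Theorem \ref{th:crit}.\hfill$\square$

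\end{document}
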